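\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\LL}{\textsf{L}}
\newcommand{\MS}{\textsf{MS}}
\newcommand{\NCT}{\textsf{NCT}}
\newcommand{\EG}{\textsf{EG}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathcal E}
\newcommand{\IX}{\mathfrak I}
\newcommand{\PX}{\mathfrak P}
\newcommand{\RX}{\mathfrak R}
\newcommand{\SX}{\mathfrak S}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
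\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Torsion and closed trajectories via a trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burghelea and Haller identified the zeta function of a vector field
admitting a Lyapunov one form with a complex valued Ray--Singer torsion.
We give a short proof of their theorem. The vector field is turned into a
gradient by stopping its flow at a hypersurface, and the two torsions are
compared by differentiating one supertrace along the flow. We use the
Bismut--Zhang theorem for gradients, but not the formula of Hutchings--Lee
and Pajitnov. The proof needs only exponential growth, in place of strong
exponential growth, and so it also confirms a conjecture of Burghelea and
Haller.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:intro}

Let $X$ be a vector field with a Lyapunov form on a closed connected
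$n$--manifold $M$. Weighting trajectories by a closed one form $\eta$, one
obtains a Morse complex, an integration map from the de Rham complex to it,
and a zeta function of closed trajectories, provided the relevant series and
integrals converge. Burghelea and Haller \cite[Theorem~3]{BH} showed, under
a condition called strong exponential growth, that the zeta function
converges for an open set of $\eta$ and equals the torsion of the
integration map. We reprove this under a weaker hypothesis, see
Theorem~\ref{T:main}.

The idea is as follows. Let $\alpha$ be a one form dual to a hypersurface
transversal to $X$. On the line $\eta+w\alpha$ everything is a power series
in $z=e^{-w}$. Stopping the flow just behind the hypersurface gives a
gradient $Y$, and the torsion becomes a finite dimensional determinant
$\rho(z)$ which compares the Morse complexes of $X$ and $Y$. At $z=0$ the
comparison map is a projection, so $\rho(0)=1$. The logarithmic derivative
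of $\rho$ is a difference of two supertraces, and integration along the flow
turns it into a sum over closed trajectories. Convergence of the zeta
function then follows from Cauchy's estimate for $\log\rho$.

This section goes on to give the definitions and statements.
Section~\ref{S:exp} and the appendix supply the foundations, so that no
result of \cite{BH} is assumed. The argument just outlined occupies
sections~\ref{S:grad} to \ref{S:proof}.

\subsection{Vector fields and Lyapunov forms}

All zeros are assumed to be of \emph{Morse type}: in suitable coordinates
$X=\sum_{i\le q}x_i\partial_i-\sum_{i>q}x_i\partial_i$, and $q$ is the
\emph{index}. We write $\varphi_t$ for the flow and $W^-_x$, $W^+_x$ for the
unstable and stable manifold of a zero $x$. Each $W_x^-$ is given an
orientation.

A \emph{closed trajectory} $\sigma$ is a non-constant periodic integral
curve together with one of its positive periods, up to translation in time.
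It has a multiplicity $m(\sigma)$ and a linearized return map $P_\sigma$.

\begin{definition}
We consider the following properties of $X$.
\begin{itemize}
\item[\LL:] There is a real closed one form $\omega$, called a
\emph{Lyapunov form}, with $\omega(X)<0$ away from the zeros.
\item[\MS:] $W_x^-$ and $W_y^+$ are transversal for all zeros $x,y$.
\item[\NCT:] $\det(1-P_\sigma)\ne0$ for all closed trajectories $\sigma$.
\item[\EG:] For some $C$, the ball of radius $r$ about $x$ in $W_x^-$ has
volume at most $e^{Cr}$, for all $x$ and $r$. Here $W_x^-$ carries the metric
induced by a Riemannian metric $g$ on $M$.
\end{itemize}
\end{definition}

Under \MS\ the index drops strictly along every non-constant trajectory
joining two zeros. If it drops by one, the trajectory is an
\emph{instanton}, and the orientations give it the usual sign. In the
appendix we check

\begin{proposition}\label{P:lyap}
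If $X$ satisfies \LL, it has a Lyapunov form with integral periods. Every
Lyapunov form is cohomologous to one which has non-degenerate zeros and
equals $-g_0(X,\cdot)$ for some Riemannian metric $g_0$.
\end{proposition}

\subsection{Counting functions and integration}

Suppose $X$ satisfies \LL, \MS\ and \NCT. Let $\mathbb I_{x,y}(\gamma)$ be
the signed number of instantons in a homotopy class $\gamma$ of paths from
$x$ to $y$. For $a\in H_1(M;\Z)/\Tor$ put
\[
\mathbb P(a):=\sum_{[\sigma]=a}\frac{\sign\det(1-P_\sigma)}{m(\sigma)}.
\]
Both counts are finite, see sections~\ref{SS:limit} and \ref{SS:closed}.

Let $\eta$ be a closed complex one form. Write $\eta(\gamma)=\int_\gamma\eta$
and $d_\eta=d+\eta\wedge{}$, and let $h_x^\eta$ be the primitive of $\eta$ on
$W_x^\pm$ which vanishes at $x$. For a function $f$ on the zeros and a
differential form $\beta$ consider the Laplace transforms
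\begin{gather*}
(\delta_\eta f)(x):=\sum_{y,\gamma}\mathbb I_{x,y}(\gamma)e^{\eta(\gamma)}f(y),
\qquad
(\Int_\eta\beta)(x):=\int_{W_x^-}e^{h_x^\eta}\beta,\\
L(\eta):=\sum_a\mathbb P(a)e^{\eta(a)}.
\end{gather*}
Let $\IX$ and $\PX$ be the sets of $\eta$ for which the series defining
$\delta_\eta$ and $L(\eta)$, respectively, converge absolutely. Let $\RX$ be
the set of $\eta$ with $e^{h_x^\eta}\in L^1(W_x^-)$ for all $x$. A ring
accent denotes the interior in the $C^\infty$ topology. The next two
propositions are in \cite{BH}. We prove them in section~\ref{S:exp}.

\begin{proposition}\label{P:conv}
Let $\SX$ be one of $\IX$, $\RX$, $\PX$. Then $\SX$ is convex, and the
corresponding Laplace transform is holomorphic on $\mathring\SX$. If
$\SX\ne\emptyset$, $\omega$ is a Lyapunov form and $\eta$ is arbitrary, then
$\eta+t\omega\in\mathring\SX$ for all large $t$. If $X$ satisfies \EG, then
$\RX\neq\emptyset$.
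\end{proposition}

\begin{proposition}\label{P:int}
We have $\RX\subseteq\IX$. For $\eta\in\RX$ we have $\delta_\eta^2=0$ and
$\Int_\eta d_\eta=\delta_\eta\Int_\eta$.
\end{proposition}

The resulting Morse complex is denoted by $C_\eta(X)$. The indicator
functions $1_x$ of the zeros form a basis. Let $\Sigma\subseteq\RX$ be the
set where $\Int_\eta$ is not a quasi isomorphism.

\subsection{Torsion}\label{SS:tor}

For a finite dimensional complex $C$ we identify
$\det C=\bigotimes_q(\det C^q)^{(-1)^q}$ with the determinant line of its
cohomology, ignoring signs. For $\eta\in\RX\setminus\Sigma$ the basis
$\{1_x\}$ and the map $\Int_\eta$ thus determine an element
\[
\pm\mu_X\in\det H_\eta(M),
\]
where $H_\eta(M)$ is the cohomology of $d_\eta$.

Let $d_\eta^t$ be the transpose of $d_\eta$ for the bilinear form
$b(\beta_1,\beta_2)=\int_M\beta_1\wedge\star\beta_2$, and put
$\Delta_\eta=d_\eta d_\eta^t+d_\eta^td_\eta$. The generalized kernel $E_\eta$
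of $\Delta_\eta$ is a finite dimensional subcomplex on which $b$ is
non-degenerate. It computes $H_\eta(M)$, because $d_\eta^t\Delta_\eta^{-1}$
contracts the spectral complement. So $b$ induces a bilinear form on
$\det H_\eta(M)$, and we set
\[
\tau_\eta(\mu):=b(\mu,\mu)\prod_q(\det{}'\Delta^q_\eta)^{(-1)^qq},
\]
where $\det'$ is the zeta regularized product of the non-zero eigenvalues.

Let $\Psi$ be the global angular form of $g$ on $TM\setminus M$, that is, the
Mathai--Quillen form of \cite{BZ}. It is invariant under positive scaling,
its integral over a fiber sphere is $-1$, and $d\Psi$ is the pull back of the
Euler form $\mathrm e(g)$. Put
\[
R(\eta,X):=\int_M\eta\wedge(-X)^*\Psi,\qquad
(T\Int_\eta)^2:=\tau_\eta(\mu_X)\,e^{-2R(\eta,X)}.
\]
The integrand is $O(|x|^{1-n})$ near a zero, so the integral converges.
Stokes' theorem gives
\begin{equation}\label{E:Rdf}
R(df,X)=\sum_x(-1)^{\ind x}f(x)-\int_Mf\,\mathrm e(g),
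\end{equation}
which shows that regularizing as in \cite[section~3]{BH} does not change it.

\begin{theorem}\label{T:main}
Suppose $X$ satisfies \LL, \MS, \NCT\ and \EG.
\begin{enumerate}
\item For every Lyapunov form $\omega$ and every closed complex one form
$\eta$ we have $\eta+t\omega\in\mathring\PX$ for all large $t$.
\item For all $\eta\in(\RX\setminus\Sigma)\cap\PX$ we have
$(e^{L(\eta)})^2=(T\Int_\eta)^2$.
\item The set $\Sigma\cap\mathring\RX$ is a proper analytic subset of
$\mathring\RX$, and $(T\Int)^2$ is holomorphic and nowhere zero on its
complement. Thus $(e^L)^2$ continues analytically to $\mathring\RX$, with
zeros and singularities only in $\Sigma$.
\end{enumerate}
\end{theorem}

Strong exponential growth includes these four hypotheses. Hence
Theorem~\ref{T:main} contains Theorems~3 and 3$'$ of \cite{BH}, and it is the
statement of Conjecture~2 there.

\begin{remark}
In \cite{BH} our $L$ is written $L(h_*\mathbb P)$, and $b(\mu_X,\mu_X)$
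appears as the squared relative torsion of $\Int_\eta|_{E_\eta}$. Our signs
are those of \cite{BZ}. The arXiv version of \cite{BH} prints the exponent
$(-1)^{q+1}q$, and $X$ in place of $-X$. The circle shows that these two
signs must be corrected. For $M=\R/\Z$, $X=\partial_s$ and $\eta=w\,ds$ with
$\Re w<0$ one has
\[
e^{L(\eta)}=(1-e^w)^{-1},\qquad
\det\Delta^1_\eta=e^{-w}(1-e^w)^2,\qquad R(\eta,X)=w/2.
\]
\end{remark}

\subsection{Relation with earlier work}

Besides textbook material we quote two theorems. One is the Bismut--Zhang
theorem, Theorem~\ref{T:BZ}, which is the special case of
Theorem~\ref{T:main} where $X$ is a gradient and $\eta$ is real. The other,
Theorem~\ref{T:HL}, is Morse theory in the language of currents. It replaces
the completion of unstable manifolds used in \cite{BH}. Neither theorem
involves closed trajectories.

In \cite{BH} closed trajectories enter through the torsion formula of
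Hutchings--Lee \cite{HL} and Pajitnov \cite{P}. Its proofs rest on adapted
cell decompositions \cite{HL}, on bifurcation analysis \cite{H}, or on
approximation by a special class of gradients \cite{P,Sch}.
Section~\ref{S:trace} proves directly the version we need. We also do without
the other tools of \cite{BH}: Witten--Helffer--Sj\"ostrand theory for closed
one forms, the anomaly formulas, Euler structures, and Morse theory on
$M\times[-1,1]$. The last of these was the reason for assuming strong
exponential growth.

Several ideas are borrowed. Adding two generators for each cell of a level
hypersurface goes back to \cite{HL} and Farber--Ranicki \cite{FR}. Shen and
Yu \cite{SY}, following Franks, reduce flows with finitely many closed orbits
to the Bismut--Zhang theorem by creating pairs of zeros. In dimension three,
the logarithmic derivative of torsion is related to the restriction of a
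propagator to the diagonal by Lescop \cite{Le}, Watanabe \cite{W} and
Shimizu, see \cite{Sh}. Closest to section~\ref{S:trace} is the work of
Chaubet and Dang \cite{CD}, who compare torsions for contact Anosov flows by
differentiating in the flat connection. The local computation in
section~\ref{SS:closed} is that of Guillemin's trace formula \cite{G}.
Lemma~\ref{L:length} is a variant of \cite[Lemma~3]{BH01}. The test forms in
section~\ref{SS:int} and the passage to complex $\eta$ in
section~\ref{SS:BZ} follow \cite{BH}.

\section{Exponential growth and integration}\label{S:exp}

\subsection{Proof of Proposition~\ref{P:conv}}

\begin{lemma}\label{L:length}
For every Lyapunov form $\omega$ there is $C$ such that
$\length(\gamma)\le C(1-\omega(\gamma))$ for every piece $\gamma$ of a
trajectory.
\end{lemma}

\begin{proof}
About each zero take coordinate balls of radii $r$ and $2r$, the large ones
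disjoint. Outside the small balls $|X|\le-C\omega(X)$, which bounds the
length of that part of $\gamma$. Each passage through a small ball has
bounded length. Since $|x|^2$ is convex along trajectories, $\gamma$ crosses
a shell $r\le|x|\le2r$ between any two passages. This bounds their number.
\end{proof}

Convexity of $\SX$ follows from H\"older's inequality. All three Laplace
transforms involve $\eta$ only through weights $e^{\eta(\gamma)}$ of pieces
of trajectories. By the lemma, with the supremum norm,
\[
|e^{(\eta+t\omega)(\gamma)}|\le e^{C\|\eta-\eta_0\|}\,|e^{\eta_0(\gamma)}|
\qquad\text{if }t\ge C\|\eta-\eta_0\|.
\]
Taking $\eta_0\in\SX$ we get $\eta+t\omega\in\mathring\SX$ for large $t$.
Every point of $\mathring\SX$ has the form $\eta_0+t\omega$ with
$\eta_0\in\SX$ and $t>0$. So the convergence is dominated near that point,
and the transform is holomorphic. Finally, the set
$\{h_x^\omega\ge-k\}\subseteq W_x^-$ lies in the ball of radius $C(1+k)$.
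Under \EG\ its volume grows at most exponentially in $k$, so $t\omega\in\RX$
for large $t$. \qed

\subsection{The limit of the flow}\label{SS:limit}

In operator identities we write $d$ for $d_\eta$, and brackets are graded
commutators. For a vector field $Z$ with flow $\varphi_t$ put
$\Phi^Z_t\beta=e^{\eta(\gamma)}\varphi_t^*\beta$, where at a point $p$ the
path $\gamma$ is the trajectory from $p$ to $\varphi_t(p)$. This operator
commutes with $d$, and Cartan's formula reads
\begin{equation}\label{E:cartan}
\partial_t\Phi_t^Z=[d,\iota_Z\Phi_t^Z].
\end{equation}

Suppose $X$ satisfies \LL\ and \MS, and lift it to a covering $\hat M$. For
zeros $x,y$ in $\hat M$ let $\nu(x,y)$ be the signed sum of
$e^{\eta(\gamma)}$ over the instantons from $x$ to $y$. Put
\[
(\delta f)(x)=\sum_y\nu(x,y)f(y),\qquad
(I\beta)(x)=\int_{W_x^-}e^{h_x^\eta}\beta,\qquad
J1_x=e^{-h_x^\eta}[W_x^+].
\]
Here $[W_x^+]$ is the current of degree $\ind x$ given by $W_x^+$, cooriented
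by $W_x^-$.

\begin{theorem}[Harvey--Lawson, Harvey--Minervini]\label{T:HL}
Let $\hat M$ be the universal covering and $\eta=0$.
\begin{enumerate}
\item The manifolds $W_x^\pm$ have locally finite volume. The set
$\overline{W_x^-}\setminus W_x^-$ is covered by unstable manifolds of smaller
index, and $\overline{W_x^+}\setminus W_x^+$ by stable manifolds of larger
index.
\item Two zeros are joined by finitely many instantons. On compactly
supported forms and functions, $Id=\delta I$ and $dJ=J\delta$.
\item As $t\to\infty$, the kernels of $\Phi_t^X$ and of
$-\int_0^t\iota_X\Phi_s^X\,ds$ converge as currents on $\hat M\times\hat M$.
The first limit is $JI$. Denoting the second by $H$, we have $1-JI=[d,H]$.
\end{enumerate}
\end{theorem}

The compact case is in \cite{HaL}. For the general case see
\cite[section~1]{HM}, with proofs in \cite{Min}. It is stated there for
complete Morse--Smale gradient flows on oriented manifolds such that every
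broken trajectory has compact intersection with every region between two
levels. Proposition~\ref{P:lyap} and Lemma~\ref{L:length} verify these
hypotheses.

On the universal covering $\eta=df$, and conjugation by $e^f$ gives the
theorem for all $\eta$. Call a covering \emph{admissible} if some Lyapunov
form has a proper primitive on it. The theorem descends to admissible
coverings. Indeed, trajectories joining two compact sets there have bounded
length by Lemma~\ref{L:length}, so the sums over deck transformations are
locally finite.

\subsection{Proof of Proposition~\ref{P:int}}\label{SS:int}

Let $\eta\in\RX$ and work on the universal covering. To see $\eta\in\IX$ we
must show $\sum_y|\nu(x,y)|<\infty$. Let $h$ be a primitive of a Lyapunov
form with integral periods. Its values at the zeros form a discrete set.

Choose forms $\beta_y$ of degree $\ind y$, permuted by the deck
transformations and supported in small charts about the zeros $y$, such that
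$e^{h_y^\eta}\beta_y$ has integral $1$ over the local unstable disk. If the
charts are small enough, $(I\beta_y)(y')=0$ unless $h(y')\ge h(y)$. Multiply
$\beta_y$ by a cutoff function which is $1$ on that disk and whose support
shrinks to it. Distinct unstable manifolds are disjoint, so by dominated
convergence we can achieve
\begin{equation}\label{E:half}
\sum_y\bigl|(I\beta_y-1_y)(y')\bigr|\le\tfrac12\qquad\text{for all }y'.
\end{equation}
By Theorem~\ref{T:HL}(2),
\[
\nu(x,y)=(Id\beta_y)(x)-\sum_{y'}\nu(x,y')\,(I\beta_y-1_y)(y').
\]
The sum $s_k=\sum_{h(y)\ge-k}|\nu(x,y)|$ is finite by Lemma~\ref{L:length},
and we obtain $s_k\le\sum_y|(Id\beta_y)(x)|+s_k/2$. The series on the right
converges since $\eta\in\RX$. Hence $s_k$ is bounded and $\eta\in\IX$.

For a form supported in a chart of $M$, sum the identity $Id=\delta I$ over
its lifts. Both sides converge absolutely, and we get
$\Int_\eta d_\eta=\delta_\eta\Int_\eta$. By \eqref{E:half} the map
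$\Int_\eta$ is onto, so $\delta_\eta^2=0$. \qed

\subsection{Regularization}

We use de Rham's smoothing by averaging \cite{dR}. Choose vector fields
$Z_1,\dots,Z_l$ which span $TM$ and put $Z_\xi=\sum\xi_iZ_i$. With a smooth
probability density $\chi_\ve$ supported in $|\xi|\le\ve$, set
\[
S_\ve:=\int\chi_\ve(\xi)\,\Phi_1^{Z_\xi}\,d\xi.
\]
For small $\ve$ this operator has a smooth kernel, because the time one flow
of $Z_\xi$ from a given point is a submersion in $\xi$. It commutes with $d$.
By \eqref{E:cartan} we have $1-S_\ve=[d,Q_\ve]$, where $Q_\ve$ is continuous
on smooth forms. Both operators lift to coverings and move supports by
$O(\ve)$.

\begin{lemma}\label{L:orth}
Let $x,y$ be zeros of equal index in an admissible covering. The following
holds for small $\ve$ and all $\eta$. If $x\ne y$, the support of $S_\ve J1_y$
misses $W_x^-$. If $x=y$, it meets $W_x^-$ only in a prescribed neighborhood
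of $x$, and $(IS_\ve J1_x)(x)=1$.
\end{lemma}

\begin{proof}
By \MS\ and Theorem~\ref{T:HL}(1), the closures of $W_x^-$ and $W_y^+$ are
disjoint if $x\ne y$, and meet only at $x$ otherwise. Only a compact region
between two levels of the proper primitive matters, so the claims on supports
follow. Near $x$ the form $\eta$ is exact and $W_x^\pm$ are coordinate disks.
So $(IS_\ve J1_x)(x)$ is the average intersection number of the unstable disk
with slightly displaced stable disks, which is $1$.
\end{proof}

\section{Comparison with a gradient}\label{S:grad}

In this section and the next, $X$ satisfies \LL, \MS\ and \NCT.

\subsection{Stopping the flow}

Choose a Lyapunov form $d\theta$ with $\theta:M\to\R/\Z$, and a regular level
$N$ of $\theta$, possibly empty. It has a collar $N\times[0,6]$ with
coordinate $s$ on which $d\theta=-c\,ds$ for a constant $c>0$, and on which
$X$ is a positive multiple of $\partial_s$. Rescaling $X$ near the collar
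changes nothing in Theorem~\ref{T:main}, so we assume $X=\partial_s$ there.
Let $\alpha=\alpha_0(s)\,ds$, where $\alpha_0\le0$ is supported in $(0,1)$
and has integral $-1$. Then $\alpha$ is cohomologous to $d\theta$.

Let $V$ be a negative gradient of a Morse function $f$ on $N$ which has Morse
type zeros and satisfies \MS. Define $Y=X$ outside the collar and
\[
Y=\lambda(s)\partial_s+\chi(s)V
\]
inside. Here $\chi\ge0$ is supported in $(2,5)$ and equals $1$ near
$\supp(1-\lambda)$. The function $\lambda$ equals $3-s$ near $3$ and $s-4$
near $4$, has no other zeros, and satisfies $c\int(1-\lambda)\,ds=1$. The
last condition makes the form
\[
d\theta+c(1-\lambda)\,ds+c'd(\chi f)
\]
exact. On the collar its value on $Y$ is
$-c\lambda^2+c'\lambda\chi'f+c'\chi^2Vf$, so it is a Lyapunov form for $Y$ if
$c'>0$ is small.

The zeros of $Y$ are those of $X$ together with $v'=(v,3)$ and $v''=(v,4)$
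for each zero $v$ of $V$. Their indices are $\ind v$ and $\ind v+1$.
Transversality holds along connecting trajectories which avoid the collar,
and along those in $N\times[3,4]$, where the flow is a product. For the
others we insert generic isotopies of $N$, as in \cite[\S\S4--5]{Mil}. One in
$N\times(5,6)$ makes the unstable manifolds of the $v''$ transversal to the
stable manifolds of the old zeros. A second one in $N\times(1,2)$ makes all
incoming unstable manifolds transversal to the stable manifolds of the $v'$.
This adds to $Y$ a field tangent to the levels and keeps the Lyapunov form.
Now $Y$ satisfies \MS, and by Proposition~\ref{P:lyap} it is a negative
gradient of a Morse function.

Let $\kappa_v$ be the arc $\{v\}\times[3,4]$ and
$\kappa=\sum_v(-1)^{\ind v}\kappa_v$. Then
\begin{equation}\label{E:R}
R(\eta,X)-R(\eta,Y)=\eta(\kappa).
\end{equation}
For exact $\eta$ this follows from \eqref{E:Rdf}. So we may assume that
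$\eta$ vanishes near the arcs and near the zeros of $X$. Elsewhere the
homotopy $X_t=(1-t)X+tY$ has no zeros. Hence $\eta\wedge(-X_t)^*\Psi$ is a
smooth form on $M\times[0,1]$. It is closed since
$\eta\wedge\mathrm e(g)=0$, and Stokes' theorem gives \eqref{E:R}.

The manifold $M$ itself is admissible for $Y$. Fix a small $\ve_0$ and put
$j=S_{\ve_0}J_Y$ and $K=Q_{\ve_0}+S_{\ve_0}H_Y$, where subscripts indicate
the vector field. By Lemma~\ref{L:orth} and Theorem~\ref{T:HL},
\begin{equation}\label{E:jK}
I_Yj=1,\qquad 1-jI_Y=[d,K].
\end{equation}
So $j$ is a homotopy equivalence from $C_\eta(Y)$ to the smooth de Rham
complex, and $\mu_Y$ is defined for all $\eta$. The map $j$ is holomorphic in
$\eta$, since the trajectories of $Y$ have bounded length.

\subsection{The Bismut--Zhang theorem}\label{SS:BZ}

For real $\eta$ the form $\tau_\eta$ is the square of the Ray--Singer metric,
and $\mu_Y$ has length one in the Milnor metric. For the trivial line bundle
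with connection $d+\eta$, \cite[Theorem~0.2]{BZ} therefore reads as follows.

\begin{theorem}[Bismut--Zhang]\label{T:BZ}
Let $Y$ satisfy \MS\ and be the negative gradient of a Morse function for
some metric, not necessarily $g$. Then $\tau_\eta(\mu_Y)=e^{2R(\eta,Y)}$ for
every real closed one form $\eta$.
\end{theorem}

The identity extends to complex $\eta$ because both sides are holomorphic. To
see this for the left side near a given $\eta$, fix a circle about $0$ which
misses the spectrum of $\Delta_\eta$. The generalized eigenspace of a
non-zero eigenvalue is the $b$--orthogonal sum of the images of $d_\eta$ and
$d_\eta^t$. On the canonical element of its determinant line, $b$ therefore
takes the value $\prod_q(\det\Delta_\eta^q)^{(-1)^qq}$, computed on that
eigenspace. So $\tau_\eta$ is unchanged if we add to $E_\eta$ the generalized
eigenspaces inside the circle and omit their eigenvalues from $\det'$. Now
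the subcomplex and the regularized determinants both vary holomorphically.

For $\eta\in\RX$ consider the map of finite dimensional complexes
\[
F_\eta:=\Int_\eta\circ j:C_\eta(Y)\to C_\eta(X).
\]
Its mapping cone is acyclic exactly when $\eta\notin\Sigma$. In that case
define $\pm\rho(\eta)$ by
\begin{equation}\label{E:rho}
\mu_X=\pm\rho(\eta)\,e^{\eta(\kappa)}\mu_Y.
\end{equation}
Theorem~\ref{T:BZ} and \eqref{E:R} give
\begin{equation}\label{E:Trho}
(T\Int_\eta)^2=\rho(\eta)^2.
\end{equation}
The number $\rho(\eta)e^{\eta(\kappa)}$ is the torsion of the cone. Recall
that, over any field, the torsion of an acyclic based complex is up to sign
an alternating product of suitable non-zero minors of its differential. Every
differential for which these same minors are non-zero is acyclic, and its
torsion is given by the same formula \cite[\S2]{T}.

\subsection{The cyclic covering}\label{SS:cyclic}

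Let $\bar M$ be the pull back of $\R\to\R/\Z$ by $\theta$. On $\bar M$ the
form $\alpha$ has a proper primitive $u$ which takes integer values outside
the lifts of $N\times(0,1)$ and satisfies $u\circ T=u-1$ for a generating
deck transformation $T$. It is non-increasing along $X$ and $Y$. The covering
is admissible for $X$, and also for $Y$, since $\alpha$ may be added to the
Lyapunov form of $Y$. We take $\ve_0$ so small that $S_{\ve_0}$ changes $u$
on supports by less than $1$.

Fix $\eta$. Let $\E$ be the complex of smooth forms on $\bar M$ on whose
support $u$ is bounded below, with differential $d=d_\eta$. It is a complex
over the field $\K=\C((z))$, where $z$ acts as $T^*$. For $Z=X,Y$ let $C(Z)$
be the complex of functions on the zeros of $Z$ in $\bar M$, with the same
support condition. The $1_x$ with $u(x)=0$ form a basis over $\K$.

All our operators lower $u$ on supports by at most a constant, so they extend
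$\K$--linearly. The identities \eqref{E:jK} lift to $\bar M$. The matrices of
$\delta_X$, $\delta_Y$ and $F:=I_Xj$ have entries in $\C[[z]]$.

If $\eta\in\RX$ and $\Re w\ge0$, then $\eta+w\alpha\in\RX$. Adding $w\alpha$
multiplies the weight of a path from $x$ to $y$ by $e^{-w(u(x)-u(y))}$. So,
by Proposition~\ref{P:int}, these power series converge absolutely for
$|z|\le1$, and at $z=e^{-w}$ they are the matrices belonging to
$\eta+w\alpha$.

\begin{lemma}\label{L:zero}
At $z=0$ the map $F$ is a quasi isomorphism, and it identifies $\mu_X$ with
$\pm e^{\eta(\kappa)}\mu_Y$.
\end{lemma}

\begin{proof}
Let $x$ be a zero of $X$ and $y$ a zero of $Y$, with $u(x)=u(y)=0$. The form
$j1_y$ is supported in $\{u>-1\}$, where the unstable manifolds of $x$ for
$X$ and for $Y$ coincide. Hence $(F1_y)(x)=(I_Yj1_y)(x)=1_y(x)$. Thus
$F|_{z=0}$ is the projection which kills the $1_{v'}$ and $1_{v''}$.

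The only instantons from $N\times\{4\}$ to $N\times\{3\}$ which avoid
$\supp\alpha$ are the reversed arcs $\kappa_v$, since $V$ satisfies \MS. So
the kernel of $F|_{z=0}$ is the cone of the isomorphism
$1_{v'}\mapsto\pm e^{-\eta(\kappa_v)}1_{v''}$. It is acyclic, and its basis
represents $\pm e^{-\eta(\kappa)}$ in its determinant line.
\end{proof}

Choose minors of the cone of $F$ which compute its torsion at $z=0$. They
show that $F$ is a quasi isomorphism over $\K$, and that
\[
\mu_X=\pm\rho_\eta(z)\,e^{\eta(\kappa)}\mu_Y\quad\text{in }\det H(\E),
\qquad\text{with }\rho_\eta\in1+z\C[[z]].
\]

\section{The trace formula}\label{S:trace}

\begin{proposition}\label{P:trace}
For every closed complex one form $\eta$ we have, in $\C[[z]]$,
\[
\rho_\eta(z)=\exp\sum_{k\ge1}\ell_k(\eta)z^k,\qquad
\ell_k(\eta):=\sum_{\alpha(a)=-k}\mathbb P(a)e^{\eta(a)}.
\]
\end{proposition}

Since $\rho_\eta(0)=1$, it suffices to compute $z\rho_\eta'/\rho_\eta$.

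\subsection{A connection}

A \emph{connection} on a graded $\K$--vector space is an additive map
$\nabla$ of degree zero with $\nabla(f\beta)=f\nabla\beta+zf'\beta$ for
$f\in\K$. Multiplication by $u$ is a connection on $\E$, and $[d,u]=\alpha$.
We correct it so that it commutes with $d$.

For closed $\beta\in\E$ we have $\alpha\wedge\beta=d(u\beta)$. So
$\alpha j:C(Y)\to\E$ induces zero in cohomology. Since $\K$ is a field,
$\alpha j=dU-U\delta_Y$ for some $\K$--linear $U:C(Y)\to\E$. Put
\[
A:=\alpha K-UI_Y,\qquad\nabla:=u+A.
\]
By \eqref{E:jK} we have $[d,A]=-\alpha$. Hence $\nabla$ commutes with $d$ and
induces a connection on the line $\det H(\E)$. The Leibniz rule gives
\begin{equation}\label{E:log}
z\rho_\eta'/\rho_\eta=\nabla\mu_X/\mu_X-\nabla\mu_Y/\mu_Y.
\end{equation}

Let $Z$ be $X$ or $Y$, and write $I,J,H$ for its operators. We claim that,
coefficient by coefficient,
\begin{equation}\label{E:mu}
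\nabla\mu_Z/\mu_Z=\lim_{\ve\to0}\Str(IAS_\ve J),
\end{equation}
where $\Str$ is the supertrace on $C(Z)$.

Fix $r\ge1$. By Lemma~\ref{L:orth}, for small $\ve$ we have
\[
G:=IS_\ve J=1+O(z^r),\qquad IuS_\ve J1_x=O(z^r)
\]
for each basis element $1_x$, since $u$ vanishes near $x$. As $G$ is
invertible and $1-S_\ve JI=[d,Q_\ve+S_\ve H]$, the maps $I$ and $S_\ve J$ are
mutually inverse in cohomology. So $G^{-1}I\nabla S_\ve J$ is a connection on
$C(Z)$ which commutes with $\delta_Z$ and corresponds to $\nabla$ in
cohomology. It preserves cocycles and coboundaries, and therefore respects
the isomorphism $\det C(Z)=\det H(\E)$. Thus $\nabla\mu_Z/\mu_Z$ is the
supertrace of its matrix.

The operator $AS_\ve$ lowers $u$ on supports by at most an integer $k_0$
which does not depend on $\ve$. So that matrix is
$IAS_\ve J+O(z^{r-k_0})$. Since $r$ was arbitrary, \eqref{E:mu} follows.

\subsection{Integration along the flow}

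Let $B$ be a $T$--invariant operator on $\bar M$ which has a smooth kernel
$B(p,p')$ and lowers $u$ on supports by a bounded amount. Define
\[
\Str B:=\sum_kz^k\int_{M}\str B(p,T^kp)\in\K,
\]
where $\str$ is the supertrace on $\Lambda T^*_pM$. By Stokes' theorem,
$\Str[d,B]=0$.

The operator $A$ is continuous from test forms to smooth forms, so $AS_\ve$
has a smooth kernel. From \eqref{E:cartan} and $[d,AS_\ve]=-\alpha S_\ve$ we
get
\[
\partial_t\Str(AS_\ve\Phi_t^Z)=\Str(\alpha S_\ve\iota_Z\Phi_t^Z).
\]
The coefficient of $z^k$ in $\Str(AS_\ve\Phi^Z_t)$ pairs the current
$\Phi^Z_t(p',T^kp)$ with the smooth kernel $(AS_\ve)(p,p')$. Here $p$ can be
confined to a compact set by a partition of unity for the action of $T$, and
$u(p)-k\le u(p')\le u(p)+k_0$. So the pairing takes place on a compact set
independent of $t$. By Theorem~\ref{T:HL}(3), $\Str(AS_\ve\Phi_t^Z)$ tends to
$\Str(IAS_\ve J)$ coefficientwise. Therefore
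\[
\Str(IAS_\ve J)=\Str(AS_\ve)+\Theta_\ve^Z,\qquad
\Theta_\ve^Z:=\int_0^\infty\Str(\alpha S_\ve\iota_Z\Phi_t^Z)\,dt.
\]
The term $\Str(AS_\ve)$ does not depend on $Z$. With \eqref{E:log} and
\eqref{E:mu} we obtain
\begin{equation}\label{E:theta}
z\rho_\eta'/\rho_\eta=\lim_{\ve\to0}\bigl(\Theta_\ve^X-\Theta_\ve^Y\bigr).
\end{equation}

\subsection{Closed trajectories}\label{SS:closed}

The coefficient of $z^k$ in $\Theta_\ve^Z$ involves only trajectories which
start within $O(\ve)$ of a point $p\in\supp\alpha$ and end at $T^kp$. After
leaving a lift of $N\times(0,1)$, a trajectory can enter only lower lifts. So
for $k\le0$ these trajectories stay in one lift, where $X=Y$, and the
coefficients for $X$ and $Y$ cancel. For $k\ge1$ the coefficient for $Y$ is
zero, since no trajectory of $Y$ crosses $N\times\{3\}$.

Let $k\ge1$ and $Z=X$. The trajectories in question have bounded length by
Lemma~\ref{L:length}. Their duration is also bounded as $\ve\to0$. Otherwise
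a sequence of them would converge to a broken trajectory from some $p$ to
$T^kp$ through at least one zero. Its image in $M$ would be a cycle of
trajectories joining zeros, which \MS\ forbids.

The integral thus concentrates near the set of $(p,t)$, modulo $T$, with
$\varphi_t(p)=T^kp$. This set is compact by the same argument. By \NCT\ it
consists of finitely many circles, one for each closed trajectory $\sigma$
with $\alpha(\sigma)=-k$, and $\sigma$ covers its circle $m(\sigma)$ times.

Near such a point, in collar coordinates $p=(y,s)$, the flow is
$(y,s)\mapsto(P(y),s+t-t_0(y))$, with return map $P$ and return time $t_0$.
On the diagonal, the kernel of $\alpha\iota_X\Phi^X_t$ is therefore
\[
e^{\eta(\sigma)}\,\alpha\iota_X\Lambda(D\varphi_t)^*\;
\delta_0(y-P(y))\,\delta_0(t-t_0(y)),
\]
where $\delta_0$ is the Dirac distribution. Integration over $y$ and $t$
gives the factor $|\det(1-P_\sigma)|^{-1}$. The operator $\alpha\iota_X$ is
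$\alpha(X)$ times the projection onto $ds\wedge\Lambda T^*N$, so
\[
\str\bigl(\alpha\iota_X\Lambda(D\varphi_t)^*\bigr)=-\alpha(X)\det(1-P_\sigma).
\]
The integral of $-\alpha$ over the circle is $k/m(\sigma)$. Altogether
$\sigma$ gives
\begin{equation}\label{E:orbit}
k\,\frac{\sign\det(1-P_\sigma)}{m(\sigma)}\,e^{\eta(\sigma)}.
\end{equation}

If $\Phi_1^{Z_\xi}$ is inserted after $\alpha$, the fixed point equation
remains non-degenerate in $(y,t)$ for small $\xi$, and the integral depends
continuously on $\xi$. Inserting $S_\ve$ averages these values over
$|\xi|\le\ve$. So the contribution of $\sigma$ to $\Theta^X_\ve$ tends to
\eqref{E:orbit}. By \eqref{E:theta} we conclude
$z\rho_\eta'/\rho_\eta=\sum_{k\ge1}k\ell_k(\eta)z^k$, which proves
Proposition~\ref{P:trace}. \qed

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

\subsection{Convergence}

By \EG\ and Proposition~\ref{P:conv} there is $\eta_0\in\RX$. Represent
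$H^1(M;\R)$ by a space of closed real forms, and let $D$ be a compact
fundamental domain for $2\pi H^1(M;\Z)$ in it. For $\beta\in D$ we have
$\eta_0+i\beta\in\RX$. The corresponding matrices of
section~\ref{SS:cyclic} are continuous in $(\beta,z)$ and holomorphic in
$|z|<1$.

By Lemma~\ref{L:zero} and compactness there is $r>0$ such that the functions
$\rho_{\eta_0+i\beta}$ are holomorphic and nowhere zero on $|z|\le r$, with
uniformly bounded logarithms. Proposition~\ref{P:trace} and Cauchy's estimate
give $|\ell_k(\eta_0+i\beta)|\le Cr^{-k}$. Taking Fourier coefficients in
$\beta$ we find
\[
|\mathbb P(a)e^{\eta_0(a)}|\le Cr^{-k}\qquad\text{if }\alpha(a)=-k.
\]
By Lemma~\ref{L:length}, the number of such classes $a$ which contain a
closed trajectory grows at most polynomially in $k$. Hence
$\eta_0+t\alpha\in\PX$ as soon as $e^{-t}<r$. Part (1) now follows from
Proposition~\ref{P:conv}.

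\subsection{The formula}

Let $\eta\in(\RX\setminus\Sigma)\cap\PX$. The cone of $F$ is acyclic at
$z=1$. Choosing minors there we get $\rho(\eta)=\pm f_1(1)/f_2(1)$, where
$f_1,f_2\in\C[[z]]$ are constant multiples of products of minors and do not
vanish at $1$. These minors are non-zero in $\K$, so they also compute
$\rho_\eta$. By Proposition~\ref{P:trace},
\[
f_1(z)=\pm f_2(z)\exp\sum_{k\ge1}\ell_k(\eta)z^k.
\]
All three series converge absolutely at $z=1$. Hence
$\rho(\eta)=\pm e^{L(\eta)}$, and \eqref{E:Trho} gives part (2).

\subsection{Analytic continuation}

The cone of $F_\eta$ has even dimension, say $2l$, and its differential is
holomorphic on $\mathring\RX$. It fails to be acyclic exactly where all
$l\times l$ minors vanish. So $\Sigma\cap\mathring\RX$ is an analytic subset
of the convex set $\mathring\RX$. It is proper, because by
Lemma~\ref{L:zero} we have $\eta+t\alpha\in\mathring\RX\setminus\Sigma$ for
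$\eta\in\mathring\RX$ and large $t$. Off $\Sigma$, the formula by minors
shows that $(T\Int)^2=\rho^2$ is holomorphic and nowhere zero. By (1), (2)
and Proposition~\ref{P:conv} it agrees with $(e^L)^2$ on a non-empty open
set. This proves part (3). \qed

\appendix

\section{Proof of Proposition~\ref{P:lyap}}

Let $\omega$ be a Lyapunov form. Represent a basis of $H^1(M;\R)$ by forms
which vanish near the zeros. Adding a small combination of them keeps
$\omega$ Lyapunov and makes its periods rational. A multiple then has
integral periods.

In a Morse chart write $\omega=df$ with $f(0)=0$. Since $Xf\le0$ we have
$df(0)=0$, so $|f|\le C|x|^2$. The function
$f_0=\frac12(\sum_{i>q}x_i^2-\sum_{i\le q}x_i^2)$ satisfies $Xf_0=-|x|^2$.
Take a cutoff function $\chi_0$ in the chart which is $1$ near $0$, and $c>0$
so small that $X(f+c\chi_0f_0)<0$ away from $0$. Take a second cutoff
function $0\le\chi_1\le1$ which is $1$ near $0$, is supported where
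$\chi_0=1$, and satisfies $|X\chi_1|<c/C$. A slowly varying function of
$\log|x|$ will do. Replacing $f$ by $(1-\chi_1)f+c\chi_0f_0$ gives a
cohomologous Lyapunov form which equals $c\,df_0$ near $0$.

Near the zeros this form is $-g_0(X,\cdot)$ for $g_0=c\sum dx_i^2$. Elsewhere
such metrics exist locally, because the form is negative on $X$. A partition
of unity glues them. \qed

\end{document}
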